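\documentclass[reprint,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Wc}{W_{\rm coh}}

\begin{document}
\title{Optimal Clock--Work Trade-Off Relations for Interacting Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherence within an energy level can be turned into work, while coherence between levels lets a system keep time. Kwon {\it et al.} showed that these resources limit each other in noninteracting systems, and left the general interacting case open. Here we prove a trade-off relation for every Hamiltonian on $N$ finite-dimensional subsystems. It involves only the local dimensions and the strength with which each subsystem enters the Hamiltonian. It contains both earlier theorems, improves by an extensive amount on what Gaussian spectral concentration gives, and is optimal to within $k_BT\log(2N)$ for even local dimensions. For free two-level systems we find the optimal concave bound at every $N$ and prove a conjecture of Kwon {\it et al.} Finally, we determine the exact region of attainable clock and work resources in the thermodynamic limit from the microcanonical entropy.
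\end{abstract}
\maketitle

A superposition of energy eigenstates can serve more than one thermodynamic purpose. The resource theory of thermodynamics makes this precise. Deterministic work is governed by a family of free energies \cite{Horodecki13,Brandao15}, and coherence between different energies cannot contribute to it without a phase reference \cite{Lostaglio15}. That same coherence makes a state change in time. Its value as a clock is measured by the quantum Fisher information (QFI) \cite{Braunstein94,Marvian22}.

Kwon, Jeong, Jennings, Yadin, and Kim \cite{Kwon18} found that the QFI $I_F$ competes with the work $\Wc$ available from coherence inside energy levels. For $N$ noninteracting subsystems with dimensions $d_i$ and spectral widths $\Delta_i$, at inverse temperature $\beta$, they proved
\begin{equation}\label{old}
\beta\Wc+\frac{I_F}{2\sum_i\Delta_i^2}\le\sum_i\log d_i .
\end{equation}
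For identical qubits they proved a stronger binary-entropy bound, and conjectured a further tightening from numerical evidence for $N\le100$. They also treated weak coupling and the free-fermion Ising chain, and posed general interactions as an open problem. Internal coherence has since been related to relational time \cite{Mendes18} and used to drive engines \cite{Aimet22}. Recent relations between the QFI and work \cite{Chitgopekar26} concern a different quantity, the work done by a signal on a thermal probe.

Equation~(\ref{old}) rests on a Gaussian bound for the density of states. Such bounds are also known for interacting systems \cite{Anshu16,Kuwahara20,Abrahamsen20,DePalma21,DePalmaRouze}, and the one of De Palma, Marvian, Trevisan, and Lloyd \cite{DePalma21} can be inserted directly into the argument of Ref.~\cite{Kwon18}. The result is again quadratic. It leaves room for extensive work from $N$ qubits even when the clock resource is maximal.

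In this Letter we prove a single trade-off relation for arbitrary interactions, and show that for even local dimensions it cannot be improved beyond a logarithmic term (Theorem~\ref{thm:general}). We also give optimal results for specified Hamiltonians, at finite size for free qubits (Theorem~\ref{thm:qubit}) and in the thermodynamic limit (Theorem~\ref{thm:limit}).

We consider a Hamiltonian $\hat H=\sum_E E\,\hat\Pi_E$ on $\bigotimes_{i=1}^N\mathbb C^{d_i}$, with degeneracies $g_E=\Tr\hat\Pi_E$. A state $\hat\rho$ has energy distribution $p_E=\Tr\hat\rho\hat\Pi_E$. The map ${\cal D}(\hat\rho)=\sum_E\hat\Pi_E\hat\rho\hat\Pi_E$ removes coherence between levels. The map $\Pi$ dephases completely in a fixed eigenbasis of $\hat H$. In Ref.~\cite{Kwon18} this is the product basis; here it is arbitrary. Logarithms are natural, and $0<\beta=1/k_BT<\infty$.

{\it Optimal states at fixed energy statistics.---}
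Following Ref.~\cite{Kwon18}, the single-shot work from coherence is
\begin{equation}\label{Wdef}
\Wc=\inf_{\alpha\ge0}\left[F_\alpha({\cal D}(\hat\rho))-F_\alpha(\Pi(\hat\rho))\right],
\end{equation}
where $F_\alpha$ are the R\'enyi free energies \cite{Brandao15}. We write $W_1\ge\Wc$ for the term with $\alpha=1$, which is the ordinary free-energy difference. The clock resource $I_F$ is the QFI of $\hat\rho$ with respect to $\hat H$.

For a random variable $X$ with law determined by $p$, define the exponential mean
$$
M^p_\theta[X]=\frac1\theta\log\mathbb E_p\,e^{\theta X},\qquad M^p_0[X]=\mathbb E_pX .
$$
Let $\ket{\phi_E}$ be the uniform superposition of the $g_E$ basis vectors of energy $E$.

\begin{observation}\label{obs:states}
Among all states with energy distribution $p$, the pure state $\ket{\Psi_p}=\sum_E\sqrt{p_E}\ket{\phi_E}$ maximizes $\Wc$, $W_1$, and $I_F$ simultaneously. It has $I_F=4\Var_p(E)$, $\beta W_1=\sum_Ep_E\log g_E$, and
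\begin{equation}\label{Wp}
\beta\Wc=\inf_{\theta\ge-1}\left\{M^p_\theta[Y_E]-M^p_\theta[Y_E-\log g_E]\right\},
\end{equation}
where $Y_E=\beta E+\log p_E$.
\end{observation}

All proofs are in the Supplemental Material. Observation~\ref{obs:states} includes the two estimates used in Ref.~\cite{Kwon18},
\begin{equation}\label{basic}
\beta\Wc\le\beta W_1\le\sum_Ep_E\log g_E,\quad I_F\le4\Var_p(E).
\end{equation}

To attain our bounds we use a simple family of states. Call a pure state \emph{$m$-flat} if its component in each occupied level is a uniform superposition of exactly $m$ basis vectors. All terms in Eq.~(\ref{Wdef}) then coincide, and
\begin{equation}\label{flat}
\Wc=k_BT\log m
\end{equation}
at every temperature. An $m$-flat state with equal weights on two levels $E$ and $E'$ has $I_F=(E-E')^2$.

{\it Entropy cost of a clock.---}
By Eq.~(\ref{basic}), work requires highly degenerate levels and a clock requires widely separated ones. To relate the two requirements, we measure how strongly subsystem $i$ enters the Hamiltonian by
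\begin{equation}\label{Delta}
\Delta_i=2\min_{\hat K}\|\hat H-\hat K\|_\infty ,
\end{equation}
where $\hat K$ runs over Hermitian operators acting trivially on subsystem $i$. The largest $\Delta_i$ is the quantum Lipschitz constant of Ref.~\cite{DePalma21}. Each $\Delta_i$ is at most the spectral width of the sum of the terms of $\hat H$ that act on $i$. Our bounds remain valid when $\Delta_i$ is replaced by any such upper estimate. Define
\begin{equation}\label{Lambda}
\Lambda(\lambda)=\sum_{i=1}^N\log\left[d_i\cosh(\lambda\Delta_i)\right].
\end{equation}

\begin{observation}\label{obs:entropy}
Let $\{p_x,\hat\rho_x\}$ be a finite ensemble of arbitrary states, with mean energies $E_x=\Tr\hat H\hat\rho_x$ and von Neumann entropies $S(\hat\rho_x)$. For every $\lambda\ge0$,
\begin{equation}\label{ensemble}
\sum_xp_xS(\hat\rho_x)+2\lambda\sqrt{\Var_p(E_x)}\le\Lambda(\lambda).
\end{equation}
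\end{observation}

This is the main technical step. Applied to an equal mixture of the Gibbs states at inverse temperatures $\pm b$, with $\lambda=|b|/2$, it gives
\begin{equation}\label{ZZ}
\Tr e^{-b\hat H}\;\Tr e^{b\hat H}\le\prod_id_i^2\cosh^2(b\Delta_i/2),
\end{equation}
with equality for free qubits. For comparison, Theorem~3 of Ref.~\cite{DePalma21} states that $\Tr e^{b\hat H}\le d^Ne^{Nb^2\Delta^2/8}$ for traceless $\hat H$, where $d_i=d$ and $\Delta=\max_i\Delta_i$.

The two ends of the spectrum have to be treated together. The one-sided version of Eq.~(\ref{ZZ}) already fails for a single qutrit with energies $(2/3,-1/3,-1/3)$, since $\Tr e^{b\hat H}$ then grows faster than $3\cosh(b/2)$. Our proof therefore turns one state of the ensemble into another, one subsystem at a time, and tests each step by a single two-outcome measurement. The interpolating states are those used in Ref.~\cite{DePalma21} to compare the Wasserstein and trace distances. The entropy accounting follows Marton's method \cite{Marton96}. Classical antecedents are Dembo's two-measure inequalities \cite{Dembo97} and Harper's isoperimetric theorem \cite{Harper66}.

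{\it Optimal trade-off relations.---}
We begin with $N$ noninteracting qubits of gap $\omega_0$. Let $\ell_N$ be the piecewise linear function on $[0,N^2]$ with vertices
$$
\left((N-2k)^2,\ \log\tbinom Nk\right),\qquad k=0,\dots,\lfloor N/2\rfloor .
$$
For odd $N$ it is continued as a constant on $[0,1]$. We write $H_b$ for the binary entropy in bits, and define binomial coefficients with noninteger entries by the gamma function.

\begin{theorem}[Optimal trade-off for free two-level systems]\label{thm:qubit}
For every $N\ge1$ and every state, with $u=\sqrt{I_F}/(N\omega_0)$,
\begin{equation}\label{qubit}
\beta\Wc\le\ell_N\!\left(\frac{I_F}{\omega_0^2}\right)\le H_b\!\left(\frac{1-u}2\right)\log\binom N{N/2}.
\end{equation}
Every vertex of $\ell_N$ is attained at every temperature, and $\ell_N$ is the least concave function for which the first inequality holds. For $W_1$ in place of $\Wc$, the first inequality holds and is attained at every value of $I_F$.
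\end{theorem}

Theorem~1 of Ref.~\cite{Kwon18} has $N\log2$ in place of $\log\binom N{N/2}$. The right side of Eq.~(\ref{qubit}) is the bound conjectured there. For $N=2$, $\ell_N$ reproduces their two-qubit relation. The vertices are attained by equal superpositions of the Dicke states with $k$ and $N-k$ excitations. For example, at $N=4$ and $I_F=4\omega_0^2$ the maximum of $\Wc$ is exactly $2k_BT\log2$. In units of $k_BT\log2$, the earlier theorem allows about $3.25$ and the conjecture about $2.10$.

We now allow arbitrary interactions.

\begin{theorem}[Trade-off for arbitrary Hamiltonians]\label{thm:general}
For every $\hat H$, every state, and every $\lambda\ge0$,
\begin{equation}\label{main}
\beta\Wc+\lambda\sqrt{I_F}\le\sum_{i=1}^N\log\left[d_i\cosh(\lambda\Delta_i)\right].
\end{equation}
The same holds for $W_1$. Conversely, fix even dimensions $d_i$, numbers $\Delta_i\ge0$, and $\lambda\ge0$. There are a Hamiltonian with local strengths at most $\Delta_i$ and a state for which the left side of Eq.~(\ref{main}) is at least $\Lambda(\lambda)-\log(2N)$, at every temperature.
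\end{theorem}

No assumption is made on the range, order, or commutativity of the interactions. Using $\log\cosh x\le x^2/2$ and $\lambda=\sqrt{I_F}/\sum_i\Delta_i^2$ recovers Eq.~(\ref{old}), now for all Hamiltonians. If all $\Delta_i\le\Delta$, exact optimization over $\lambda$ gives
\begin{equation}\label{uniform}
\beta\Wc\le\sum_i\log\frac{d_i}2+N(\log2)\,H_b\!\left(\frac{1-u}2\right),
\end{equation}
where $u=\sqrt{I_F}/(N\Delta)\le1$. Thus the binary-entropy bound proved for free qubits in Ref.~\cite{Kwon18} holds under arbitrary interactions. Equation~(\ref{uniform}) lies below the Gaussian bound $\sum_i\log d_i-Nu^2/2$ by at least $Nu^4/12$. For qubits at $u=1$, the Gaussian bound permits $\Wc\approx0.19Nk_BT$, whereas Eq.~(\ref{uniform}) forces $\Wc=0$.

As an example, take the nonintegrable Ising chain
$$
\hat H=-\sum_i\left(h_z\hat\sigma_z^{(i)}+h_x\hat\sigma_x^{(i)}+J\hat\sigma_x^{(i)}\hat\sigma_x^{(i+1)}\right).
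$$
It obeys Eq.~(\ref{uniform}) with $\Delta=2\sqrt{h_z^2+(|h_x|+2|J|)^2}$. The theorem can also be applied in any other tensor factorization. For an open chain with $h_x=0$, the $\Delta_i$ may therefore be taken to be the quasiparticle energies \cite{Pfeuty70}.

Interactions usually lift degeneracies, so a useful relation must tolerate finite energy resolution. As in Ref.~\cite{Kwon18}, divide the spectrum into windows of width at most $\epsilon$, and let $\Wc^\epsilon$ be the work when each window counts as one level. For every $\epsilon$ and every coupling strength,
\begin{equation}\label{window}
\beta\Wc^\epsilon+\lambda\left(\sqrt{I_F}-2\epsilon\right)\le\Lambda(\lambda),
\end{equation}
where $I_F$ and $\Delta_i$ still refer to the exact Hamiltonian. We can even bound the total coherence $C=S(\Pi(\hat\rho))-S(\hat\rho)$, whose free energy $k_BTC$ includes the part locked between levels:
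\begin{equation}\label{total}
C+\lambda\left(\sqrt{I_F}-2\bar\Delta\right)\le\Lambda(\lambda)+\log N ,
\end{equation}
with $\bar\Delta=\sum_i\Delta_i/N$. This is a nontrivial constraint even for a nondegenerate spectrum.

{\it Exact region in the thermodynamic limit.---}
Theorem~\ref{thm:general} uses only $d_i$ and $\Delta_i$. For a specified model, the microcanonical entropy determines the trade-off completely. Consider Hamiltonians $\hat H_N$ with norm $O(N)$, dimension $e^{O(N)}$, and $e^{o(N)}$ distinct levels. Suppose there is a continuous concave function $s$ on a compact interval $\cal J$ with two properties.

(i) If levels satisfy $E_N/N\to e$ along a subsequence, then $e\in\cal J$ and $\limsup N^{-1}\log g_{E_N}\le s(e)$.

(ii) For each $e\in\cal J$ there are levels with $E_N/N\to e$ and $N^{-1}\log g_{E_N}\to s(e)$.

These conditions hold for identical noninteracting subsystems with any spectrum. For an interacting model with energies rounded to a finite resolution, they express the existence of the microcanonical entropy density. Call $(w,f)$ \emph{attainable} if some sequence of states has $\liminf\beta\Wc/N\ge w$ and $\liminf I_F/N^2\ge f$. Let $e_\beta$ be the smallest minimizer of $\beta e-s(e)$, so that $s(e_\beta)$ is the equilibrium entropy density at the bath temperature.

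\begin{theorem}[Exact asymptotic trade-off]\label{thm:limit}
A pair $(w,f)$ is attainable if and only if there is a probability measure $\mu$ on $\cal J$ with $f\le4\Var_\mu(e)$ and
\begin{equation}\label{region}
w\le M^\mu_\theta[\beta e]-M^\mu_\theta[\beta e-s(e)]\quad\text{for all }\theta\in\mathbb R .
\end{equation}
For $s(e_\beta)<w\le\max s$, this is equivalent to
\begin{equation}\label{width}
f\le(e_+-e_-)^2,\qquad[e_-,e_+]=\{e:s(e)\ge w\}.
\end{equation}
\end{theorem}

In this range, the largest possible $\sqrt{I_F}/N$ is the width of the entropy curve at height $w$. For identical free subsystems with $w\to\log d$, the boundary is $f\simeq8v(\log d-w)$, where $v$ is the variance of the local spectrum. Equation~(\ref{old}) has $2\Delta^2$ in place of $8v$. For $d$ equally spaced levels it therefore overestimates the clock resource by a factor $3(d-1)/(d+1)$ in this limit.

{\it Remarks.---}
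We have shown that the competition between clock and work resources holds for arbitrary interactions, and that free qubits are extremal, up to logarithmic terms, among qubit Hamiltonians of equal local strength. Three refinements remain open. We have not proved optimality of Eq.~(\ref{main}) for odd local dimensions. Between the vertices of $\ell_N$, the single-shot boundary is given only implicitly, by optimizing Eq.~(\ref{Wp}). For $w\le s(e_\beta)$, the states of Eq.~(\ref{flat}) still attain the width in Eq.~(\ref{width}), but we know the exact boundary only in the variational form~(\ref{region}).

\appendix
\widetext
\newpage
\section{Supplemental Material}

\section{Definitions and standard facts}

For a state $\hat\sigma$ commuting with $\hat H$, the R\'enyi free energies are
$$
\beta F_\alpha(\hat\sigma)=\frac1{\alpha-1}\log\Tr\left[\hat\sigma^\alpha e^{(\alpha-1)\beta\hat H}\right],
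$$
with $\alpha=0,1$ defined by limits. In terms of the eigenvalues $r_j$ and eigenvectors $\ket j$ of $\hat\rho$, the QFI is
$$
I_F=2\sum_{r_j+r_k>0}\frac{(r_j-r_k)^2}{r_j+r_k}\,|\langle j|\hat H|k\rangle|^2 .
$$
It is at most four times the energy variance, with equality for pure states \cite{Braunstein94}. We also use that the relative entropy $S(\hat\rho\|\hat\sigma)=\Tr\hat\rho(\log\hat\rho-\log\hat\sigma)$ is nonnegative and does not increase under measurement.

The mean $M^p_\theta[X]$ is nondecreasing in $X$, and $M^p_\theta[X+c]=M^p_\theta[X]+c$ for constants $c$. Consequently
\begin{equation}\label{Mlip}
\left|M^p_\theta[X]-M^p_\theta[X']\right|\le\sup|X-X'|\qquad\text{for all }\theta .
\end{equation}

For $|u|\le1$ define
\begin{equation}\label{psi}
\psi(u)=(\log2)\left[1-H_b\!\left(\frac{1-u}2\right)\right]=\sum_{j\ge1}b_ju^{2j},\qquad b_j=\frac1{2j(2j-1)} .
\end{equation}
This expansion was also used in Ref.~\cite{Kwon18}. It shows that $\varphi(x)=\psi(\sqrt x)$ is convex on $[0,1]$ and that $\varphi(x+y)\ge\varphi(x)+\varphi(y)$ for $x,y\ge0$ with $x+y\le1$. Since $\psi'=\operatorname{artanh}$, the functions $\psi$ and $\log\cosh$ are Legendre conjugate:
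\begin{equation}\label{legendre}
\psi(u)=\sup_{y\ge0}\,[\,yu-\log\cosh y\,],\qquad0\le u\le1 .
\end{equation}

\section{Optimal states}
\subsection{Proof of Observation~\ref{obs:states}}

\begin{proof}
Write a block-diagonal state as $\hat\sigma=\sum_Ep_E\hat\sigma_E$, where $\hat\sigma_E$ is a normalized state in level $E$. Let $S_\alpha$ denote the R\'enyi entropy. Since $\Tr\hat\sigma_E^\alpha=e^{(1-\alpha)S_\alpha(\hat\sigma_E)}$,
\begin{equation}\label{FM}
\beta F_\alpha(\hat\sigma)=M^p_{\alpha-1}\left[Y_E-S_\alpha(\hat\sigma_E)\right].
\end{equation}
Both ${\cal D}(\hat\rho)$ and $\Pi(\hat\rho)$ have energy distribution $p$, and $0\le S_\alpha(\hat\sigma_E)\le\log g_E$. By monotonicity of $M$,
$$
\beta F_\alpha({\cal D}(\hat\rho))\le M^p_{\alpha-1}[Y_E],\qquad
\beta F_\alpha(\Pi(\hat\rho))\ge M^p_{\alpha-1}[Y_E-\log g_E].
$$
For $\ket{\Psi_p}$ the blocks of ${\cal D}(\hat\rho)$ are pure and those of $\Pi(\hat\rho)$ are maximally mixed. Both inequalities are then equalities for all $\alpha$. As $\ket{\Psi_p}$ is pure, it also attains $I_F=4\Var_p(E)$.
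\end{proof}

For an $m$-flat state the block entropies in Eq.~(\ref{FM}) are $0$ for ${\cal D}(\hat\rho)$ and $\log m$ for $\Pi(\hat\rho)$, for all $\alpha$. This proves Eq.~(\ref{flat}).

\section{Optimal trade-off: Free two-level systems}

We first prove the binomial inequality conjectured in the Supplemental Material of Ref.~\cite{Kwon18}.

\begin{proposition}[Binomial bound]\label{prop:binom}
For every $N\ge1$, the function $G(x)=\log\binom N{(N-\sqrt x)/2}$ is concave and decreasing on $[0,N^2]$. For all real $r\in[0,1]$,
\begin{equation}\label{binom}
\log\binom N{rN}\le H_b(r)\log\binom N{N/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $n=N/2$ and $A(u)=\log\binom Nn-\log\binom N{n(1-u)}$ for $0\le u\le1$. The Weierstrass product gives
$$
\frac{\Gamma(a)^2}{\Gamma(a+y)\Gamma(a-y)}=\prod_{m\ge0}\left(1-\frac{y^2}{(a+m)^2}\right),\qquad|y|<a .
$$
With $a=n+1$ and $y=nu$,
$$
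A(u)=-\sum_{m\ge1}\log\left(1-\frac{u^2}{(1+m/n)^2}\right)=\sum_{j\ge1}b_jc_ju^{2j},\qquad
c_j=2(2j-1)\sum_{m\ge1}\left(1+\frac mn\right)^{-2j}.
$$
All coefficients are positive, so $G(x)=\log\binom Nn-A(\sqrt x/N)$ is concave and decreasing.

Insert $z^{-2j}=\int_0^\infty y^{2j-1}e^{-zy}\,dy/(2j-1)!$ and sum over $m$:
$$
c_j=2\int_0^\infty\frac{y^{2j-2}e^{-y}}{(2j-2)!}\;\frac y{e^{y/n}-1}\,dy .
$$
The first factor is the density of a sum of $2j-1$ independent unit exponential variables. The second factor is a decreasing function of $y$. Adding further exponential variables increases the sum, so $c_j$ decreases with $j$. The sequence $u^{2j}$ is also nonincreasing. Hence
$$
\psi(1)A(u)-A(1)\psi(u)=\frac12\sum_{j,k\ge1}b_jb_k(c_j-c_k)(u^{2j}-u^{2k})\ge0 ,
$$
where all sums converge absolutely. Now $\psi(1)=\log2$ and $A(1)=\log\binom Nn$. With $u=|1-2r|$ we obtain
$$
\log\binom N{rN}=A(1)-A(u)\le A(1)\left[1-\frac{\psi(u)}{\log2}\right]=H_b(r)\log\binom N{N/2}.
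$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qubit}}

\begin{proof}
The vertices of $\ell_N$ lie on the graph of $G$. By Proposition~\ref{prop:binom}, $\ell_N$ is concave and nonincreasing, and $\ell_N\le G$. The initial constant piece for odd $N$ preserves all three properties. Together with Eq.~(\ref{binom}), this gives the second inequality in Eq.~(\ref{qubit}).

The level $k\omega_0$ has degeneracy $\binom Nk$, and $\mathbb E_p(N-2k)^2\ge4\Var_p(k)\ge I_F/\omega_0^2$. Equation~(\ref{basic}) and Jensen's inequality give
$$
\beta\Wc\le\beta W_1\le\mathbb E_p\,\ell_N\!\left((N-2k)^2\right)\le\ell_N\!\left(\mathbb E_p(N-2k)^2\right)\le\ell_N(I_F/\omega_0^2).
$$

For $k<N/2$, the equal superposition of the Dicke states with $k$ and $N-k$ excitations is $\binom Nk$-flat and has $I_F=(N-2k)^2\omega_0^2$. By Eq.~(\ref{flat}) it attains the corresponding vertex. The single Dicke state with $k=\lfloor N/2\rfloor$ attains $(0,\ell_N(0))$. Any concave upper bound lies above these points, and hence above $\ell_N$.

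For $W_1$, take $\ket{\Psi_p}$ with $p$ a mixture of the energy distributions at two adjacent vertices. Both distributions have mean $N\omega_0/2$, so $I_F$ and $W_1$ are linear in the mixing weight. These states cover the segment between the vertices. For odd $N$, unequal superpositions of the two central Dicke states cover the constant piece.
\end{proof}

\section{Optimal trade-off: Arbitrary Hamiltonians}

We start with ensembles of two states.

\begin{proposition}[Two-state bound]\label{prop:two}
For any states $\hat\rho,\hat\sigma$ and any $q\in[0,1]$, there are $u_1,\dots,u_N\in[0,1]$ such that
\begin{align}
2\sqrt{q(1-q)}\,\left|\Tr\hat H(\hat\rho-\hat\sigma)\right|&\le\sum_i\Delta_iu_i,\label{two1}\\
qS(\hat\rho)+(1-q)S(\hat\sigma)&\le\sum_i\left[\log d_i-\psi(u_i)\right].\label{two2}
\end{align}
\end{proposition}

\begin{proof}
Let subscripts such as $\le i$ denote marginals on the indicated subsystems. Define
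$$
\hat\tau_i=\hat\rho_{\le i}\otimes\hat\sigma_{>i}\quad(0\le i\le N),\qquad
\hat\eta_i=\hat\rho_{<i}\otimes\frac{\mathbb I}{d_i}\otimes\hat\sigma_{>i}\quad(1\le i\le N).
$$
Then $\hat\tau_0=\hat\sigma$ and $\hat\tau_N=\hat\rho$. The states $\hat\tau_i$ and $\hat\tau_{i-1}$ have the same partial trace over subsystem $i$, namely $\hat\rho_{<i}\otimes\hat\sigma_{>i}$.

By Eq.~(\ref{Delta}), for each $i$ we can write $\hat H=\hat K_i+\frac12\Delta_i\hat O_i$. Here $\hat K_i$ acts trivially on subsystem $i$, and $\hat O_i$ is Hermitian with $\|\hat O_i\|_\infty\le1$. Put
$$
a_i=\Tr\hat O_i\hat\tau_i,\qquad a_i'=\Tr\hat O_i\hat\tau_{i-1},\qquad
m_i=qa_i+(1-q)a_i',\qquad u_i=\sqrt{q(1-q)}\,|a_i-a_i'| .
$$
These numbers satisfy
\begin{equation}\label{pyth}
m_i^2+u_i^2=qa_i^2+(1-q)a_i'^2\le1 .
\end{equation}
Since $\Tr\hat K_i(\hat\tau_i-\hat\tau_{i-1})=0$,
$$
\Tr\hat H(\hat\rho-\hat\sigma)=\sum_i\Tr\hat H(\hat\tau_i-\hat\tau_{i-1})=\frac12\sum_i\Delta_i(a_i-a_i').
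$$
This proves Eq.~(\ref{two1}).

The supports of $\hat\tau_i$ and $\hat\tau_{i-1}$ lie in that of $\hat\eta_i$, and
\begin{align*}
S(\hat\tau_i\|\hat\eta_i)&=\log d_i+S(\hat\rho_{<i})-S(\hat\rho_{\le i}),\\
S(\hat\tau_{i-1}\|\hat\eta_i)&=\log d_i+S(\hat\sigma_{>i})-S(\hat\sigma_{\ge i}).
\end{align*}
Both expressions telescope when summed over $i$. With $R_i=qS(\hat\tau_i\|\hat\eta_i)+(1-q)S(\hat\tau_{i-1}\|\hat\eta_i)$, we get
\begin{equation}\label{chain}
\sum_iR_i=\sum_i\log d_i-qS(\hat\rho)-(1-q)S(\hat\sigma).
\end{equation}

It remains to show that $R_i\ge\psi(u_i)$. Apply the two-outcome measurement $\{(\mathbb I\pm\hat O_i)/2\}$. Write $P_a=\left(\frac{1+a}2,\frac{1-a}2\right)$, a distribution with entropy $\log2-\psi(a)$, and let $z_i=\Tr\hat O_i\hat\eta_i$. Monotonicity and nonnegativity of the relative entropy give
\begin{align*}
R_i&\ge qS(P_{a_i}\|P_{z_i})+(1-q)S(P_{a_i'}\|P_{z_i})\\
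&=q\psi(a_i)+(1-q)\psi(a_i')-\psi(m_i)+S(P_{m_i}\|P_{z_i})\\
&\ge q\varphi(a_i^2)+(1-q)\varphi(a_i'^2)-\varphi(m_i^2).
\end{align*}
By convexity of $\varphi$ and Eq.~(\ref{pyth}), the last line is at least $\varphi(m_i^2+u_i^2)-\varphi(m_i^2)$. By superadditivity, this is at least $\varphi(u_i^2)=\psi(u_i)$. Equation~(\ref{chain}) now yields Eq.~(\ref{two2}).
\end{proof}

Taking $q=1/2$ and extremal eigenstates in Eq.~(\ref{two1}) shows that
\begin{equation}\label{spread}
\sqrt{I_F}\le E_{\max}-E_{\min}\le\sum_i\Delta_i .
\end{equation}

\subsection{Proof of Observation~\ref{obs:entropy}}

\begin{proof}
Let $\bar E=\sum_xp_xE_x$. The distributions on the labels $x$ with mean energy $\bar E$ form a polytope, defined by nonnegativity and two linear equations. Its vertices have at most two nonzero entries. Hence $p=\sum_jr_jp^{(j)}$, where $r$ is a probability vector and each $p^{(j)}$ has mean $\bar E$ and is supported on at most two labels. Because the means agree, $\Var_p=\sum_jr_j\Var_{p^{(j)}}$.

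A distribution with weights $q$ and $1-q$ on labels $x$ and $y$ has variance $q(1-q)(E_x-E_y)^2$. Proposition~\ref{prop:two} therefore supplies $u_{ij}\in[0,1]$ with
$$
2\sqrt{\Var_{p^{(j)}}}\le\sum_i\Delta_iu_{ij},\qquad
\sum_xp^{(j)}_xS(\hat\rho_x)\le\sum_i\left[\log d_i-\varphi(u_{ij}^2)\right].
$$
Set $u_i=(\sum_jr_ju_{ij}^2)^{1/2}$. Minkowski's inequality and convexity of $\varphi$ give, respectively,
$$
2\sqrt{\Var_p}\le\Big[\sum_jr_j\Big(\sum_i\Delta_iu_{ij}\Big)^2\Big]^{1/2}\le\sum_i\Delta_iu_i,
\qquad
\sum_xp_xS(\hat\rho_x)\le\sum_i\left[\log d_i-\psi(u_i)\right].
$$
The left side of Eq.~(\ref{ensemble}) is thus at most $\sum_i[\log d_i+\lambda\Delta_iu_i-\psi(u_i)]$. By Eq.~(\ref{legendre}), this is at most $\Lambda(\lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Apply Observation~\ref{obs:entropy} to the ensemble $\{p_E,\hat\Pi_E/g_E\}$. Its members have energy $E$ and entropy $\log g_E$. Equation~(\ref{basic}) then gives Eq.~(\ref{main}) for both $\Wc$ and $W_1$.

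For the converse, list the $2^N$ numbers $X(z)=\sum_i\Delta_iz_i$, $z\in\{\pm1\}^N$, with multiplicity as $x_1\ge x_2\ge\cdots$. By symmetry, $x_j\ge0$ for $j\le2^{N-1}$. Choose $j$ in this range to maximize $je^{\lambda x_j}$, and call the maximum $B$. Then
\begin{equation}\label{harmonic}
2^N\prod_i\cosh(\lambda\Delta_i)=\sum_{l=1}^{2^N}e^{\lambda x_l}\le2\sum_{l=1}^{2^{N-1}}\frac Bl\le2NB .
\end{equation}
Assign $z_i=+1$ to half of the basis vectors of subsystem $i$, and $z_i=-1$ to the other half. Let $\hat H$ be diagonal in the product basis, with entries
$$
H(z)=\tfrac12\max\{-x_j,\ \min\{X(z),x_j\}\}.
$$
Flipping $z_i$ changes $H(z)$ by at most $\Delta_i$. Taking $\hat K$ in Eq.~(\ref{Delta}) to be the average of $H$ over $z_i$ shows that the $i$th local strength is at most $\Delta_i$.

Each of the levels $\pm x_j/2$ has degeneracy at least $m=j\prod_i(d_i/2)$. Take an $m$-flat state with equal weights on these levels, or on the single level if $x_j=0$. It has $\beta\Wc=\log m$ and $\sqrt{I_F}=x_j$. By Eq.~(\ref{harmonic}),
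$$
\beta\Wc+\lambda\sqrt{I_F}=\log B+\sum_i\log\frac{d_i}2\ge\Lambda(\lambda)-\log(2N).
$$
\end{proof}

If all $\Delta_i\le\Delta$, Eqs.~(\ref{main}), (\ref{legendre}), and (\ref{spread}) give $\beta\Wc\le\sum_i\log d_i-N\psi(u)$, which is Eq.~(\ref{uniform}). The comparison with the Gaussian bound follows from $\psi(u)\ge u^2/2+u^4/12$.

The Hamiltonian in the converse need not have few-body interactions. For qubits of equal strength, the free Hamiltonian already suffices. Indeed $\binom Nk\ge2^{NH_b(k/N)}/(N+1)$ \cite{Cover}, so the states of Theorem~\ref{thm:qubit} attain Eq.~(\ref{uniform}) to within $\log(N+1)$ at every vertex.

\subsection{Finite energy resolution and total coherence}

Let $\hat\Pi_m$ be the spectral projector of the $m$th nonempty window, with rank $g_m$ and probability $p_m=\Tr\hat\rho\hat\Pi_m$. The work $\Wc^\epsilon$ is Eq.~(\ref{Wdef}) for a rounded Hamiltonian with eigenprojectors $\hat\Pi_m$, with any orthonormal basis chosen in each window. Equation~(\ref{basic}) gives $\beta\Wc^\epsilon\le\sum_mp_m\log g_m$.

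The mean energy $E_m=\Tr\hat H\hat\Pi_m/g_m$ lies in the $m$th window, so it differs from each eigenvalue there by at most $\epsilon$. The triangle inequality for standard deviations gives
$$
\sqrt{I_F}\le2\sqrt{\Var_p(E)}\le2\sqrt{\Var_p(E_m)}+2\epsilon .
$$
Apply Observation~\ref{obs:entropy}, with the exact Hamiltonian, to $\{p_m,\hat\Pi_m/g_m\}$. This yields
\begin{equation}\label{coarse}
\sum_mp_m\log g_m+\lambda\left(\sqrt{I_F}-2\epsilon\right)\le\Lambda(\lambda),
\end{equation}
which proves Eq.~(\ref{window}).

By Eq.~(\ref{spread}), $N$ windows of width $\bar\Delta$ cover the spectrum. The state $\Pi(\hat\rho)$ is block diagonal with respect to these windows, with weights $p_m$. Therefore
$$
C\le S(\Pi(\hat\rho))\le\log N+\sum_mp_m\log g_m .
$$
Combining this with Eq.~(\ref{coarse}) proves Eq.~(\ref{total}).

\section{Exact trade-off: Thermodynamic limit}
\subsection{Proof of Theorem~\ref{thm:limit}}

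\begin{proof}
Since $N^{-1}M^p_{\theta/N}[X]=M^p_\theta[X/N]$, Observation~\ref{obs:states} can be written as
\begin{equation}\label{scaled}
\frac{\beta\Wc}N\le\inf_{\theta\ge-N}\left\{M^p_\theta\!\left[\frac{\beta E+\log p_E}N\right]-M^p_\theta\!\left[\frac{\beta E+\log p_E-\log g_E}N\right]\right\},
\end{equation}
with equality for $\ket{\Psi_p}$.

\emph{Necessity.} Suppose a sequence of states attains $(w,f)$. Let $\nu_N$ be the law of the pair $(e,y)=(E/N,\ N^{-1}\log g_E)$ under the $N$th energy distribution. These laws are supported in a fixed compact set, so a subsequence converges weakly to some $\nu$. Every point in the support of $\nu$ is a limit of support points of the $\nu_N$. By condition (i), it satisfies $e\in\cal J$ and $y\le s(e)$. Let $\mu$ be the marginal of $e$. Equation~(\ref{basic}) gives $f\le4\Var_\mu(e)$.

Fix $\theta\ne0$ and take $N>|\theta|$. The expression in braces in Eq.~(\ref{scaled}) equals
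$$
\frac1\theta\log\frac{\sum_Ep_E^{1+\theta/N}e^{\theta\beta E/N}}{\sum_Ep_E^{1+\theta/N}e^{\theta(\beta E-\log g_E)/N}} .
$$
Let $L_N=e^{o(N)}$ be the number of levels. The differences $p_E^{1+\theta/N}-p_E$ all have the same sign, and $\sum_Ep_E^{1+\theta/N}$ lies between $1$ and $L_N^{-\theta/N}$. Hence
$$
\sum_E\left|p_E^{1+\theta/N}-p_E\right|\le\left|L_N^{-\theta/N}-1\right|\to0 .
$$
The exponential factors are bounded above and away from zero, uniformly in $N$. We may therefore replace $p_E^{1+\theta/N}$ by $p_E$ and pass to the limit:
$$
w\le M^\nu_\theta[\beta e]-M^\nu_\theta[\beta e-y]\le M^\mu_\theta[\beta e]-M^\mu_\theta[\beta e-s(e)] .
$$
The case $\theta=0$ follows by continuity.

\emph{Sufficiency.} Let $\mu$ satisfy the conditions, and fix $\delta>0$. Round $e$ to a finite grid in $\cal J$. By Eq.~(\ref{Mlip}) and uniform continuity of $s$, a fine enough grid gives a finitely supported measure satisfying the conditions for $(w-\delta,f-\delta)$. Let it have weights $p_j>0$ at distinct points $e_j$.

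For each $e_j$ choose levels $E_{j,N}$ as in condition (ii). They are distinct for large $N$. Take $\ket{\Psi_p}$ with weight $p_j$ on $E_{j,N}$. Then $I_F/N^2$ tends to four times the variance of the rounded measure. Since $N^{-1}\log p_j\to0$, the arguments of the two means in Eq.~(\ref{scaled}) tend to $\beta e_j$ and $\beta e_j-s(e_j)$. By Eq.~(\ref{Mlip}), the means converge uniformly in $\theta$. Thus $(w-\delta,f-\delta)$ is attainable. A diagonal sequence with $\delta\to0$ attains $(w,f)$.

\emph{Closed form.} Let $s(e_\beta)<w\le\max s$, and put $\chi(e)=\beta e-s(e)$. This function is convex, and it is nondecreasing for $e\ge e_\beta$. For $e\le e_\beta$ we have $s(e)\le s(e_\beta)-\beta(e_\beta-e)<w$. Hence $e_->e_\beta$, and continuity gives $s(e_-)=w$.

Suppose $\mu$ satisfies Eq.~(\ref{region}), and let $a$ and $b$ be the smallest and largest points of its support. Letting $\theta\to+\infty$ gives
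$$
w\le\beta b-\max_{\operatorname{supp}\mu}\chi\le\beta b-\chi(b)=s(b),
$$
so $b\le e_+$. Letting $\theta\to-\infty$ gives $w\le\beta a-\chi(e^*)$, where $e^*\ge a$ minimizes $\chi$ on the support. In particular $w\le s(e^*)$, so $e^*\ge e_-$. It follows that
$$
\beta a\ge w+\chi(e^*)\ge w+\chi(e_-)=\beta e_- .
$$
Thus $\mu$ is supported in $[e_-,e_+]$, and $4\Var_\mu(e)\le(e_+-e_-)^2$.

Conversely, let $w\le\max s$ be arbitrary. Choose levels $E_{\pm,N}$ for $e_\pm$ as in condition (ii), and let $m$ be the smaller of their degeneracies. An $m$-flat state with equal weights on these levels attains $(w,(e_+-e_-)^2)$ by Eq.~(\ref{flat}). If $e_-=e_+$, one level suffices.
\end{proof}

\subsection{Identical noninteracting subsystems}

For local energies $\varepsilon_1,\dots,\varepsilon_d$, not all equal, let $s(e)$ be the largest Shannon entropy $S(P)$ of a distribution with $\sum_jP_j\varepsilon_j=e$. This function is continuous and concave on $[\min_j\varepsilon_j,\max_j\varepsilon_j]$. Strings of length $N$ have at most $(N+1)^d$ empirical distributions. The number of strings with empirical distribution $P$ lies between $(N+1)^{-d}e^{NS(P)}$ and $e^{NS(P)}$ \cite{Cover}.

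There are therefore only polynomially many levels, and $g_E\le(N+1)^de^{Ns(E/N)}$, which gives condition (i). Approximating the maximizing $P$ by empirical distributions gives condition (ii).

Near its maximum, $s(e)=\log d-(e-\bar\varepsilon)^2/(2v)+O(|e-\bar\varepsilon|^3)$, where $\bar\varepsilon$ and $v$ are the mean and variance of the local spectrum under the uniform distribution. Equation~(\ref{width}) then gives the boundary $f=8v(\log d-w)[1+o(1)]$ as $w\to\log d$. For equal spacing $\omega_0$ we have $v=(d^2-1)\omega_0^2/12$ and $\Delta=(d-1)\omega_0$, so $2\Delta^2/(8v)=3(d-1)/(d+1)$.

\end{document}
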